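\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Aharonov--Bohm eigenvalues with a moving pole]{A short proof of the
eigenvalue estimate for Aharonov--Bohm operators with a moving pole and
non-half-integer circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Abatangelo, Felli, Noris and Nys, which
bounds the variation of a simple Aharonov--Bohm eigenvalue, as the pole moves,
in terms of the vanishing order of the limit eigenfunction. The pole is brought
back to its limit position by a change of variables supported in a disk whose
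radius is a free parameter. A fixed radius shows that the eigenvalue is smooth,
and a radius proportional to the displacement gives the decay. The same
construction yields the blow-up limit and the convergence rate of the
eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A magnetic flux $2\pi\alpha$ concentrated at a point $a$ of the plane is
described by the Aharonov--Bohm potential
\[
A_a(x)=\alpha\,\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2}=\alpha\nabla\arg(x-a),
\qquad x\in\R^2\setminus\{a\}.
\]
Although this potential is locally a gradient, for $\alpha\notin\Z$ it affects
the spectrum of $(i\nabla+A_a)^2$, see \cite{AB}. The Dirichlet eigenvalues in
a bounded domain therefore depend on the position of the pole.

Simple eigenvalues are smooth functions of $a$ by \cite{BNNT}, and analytic by
\cite{Lena}. For half-integer circulation, the leading term of their Taylor
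expansion was found in \cite{AF1,AF2}. For the other non-integer circulations,
Abatangelo, Felli, Noris and Nys \cite{AFNN} estimated the eigenvalue variation
and described the behavior of the eigenfunctions. Theorems
\ref{thm:main}--\ref{thm:rate} below are their results. The purpose of this
paper is to prove them by a much simpler method.

By gauge invariance we may take $\alpha\in(0,1)\setminus\{\frac12\}$. We write
$P_a=i\nabla+A_a$. For a bounded open set $\omega\ni a$, consider the spaces of
complex-valued functions
\[
H^{1,a}(\omega)=\Big\{u\in H^1(\omega):\tfrac{u}{|x-a|}\in L^2(\omega)\Big\},
\qquad H^{1,a}_0(\omega)=H^{1,a}(\omega)\cap H^1_0(\omega),
\]
with their natural norm. The second is the closure of
$C^\infty_c(\omega\setminus\{a\})$. We recall the Hardy inequality
\begin{equation}\label{eq:hardy}
\int_{D_r(a)}|P_au|^2\,dx\geq\min\{\alpha,1-\alpha\}^2
\int_{D_r(a)}\frac{|u|^2}{|x-a|^2}\,dx,\qquad r>0,\ u\in H^{1,a}(D_r(a)),
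\end{equation}
see \cite{LW} and \cite[Lemma 3.1 and Remark 3.2]{FFT}. It shows that
$(\|P_au\|_{L^2}^2+\|u\|_{L^2}^2)^{1/2}$ is an equivalent norm on
$H^{1,a}(\omega)$, and that $\|P_au\|_{L^2}$ is one on $H^{1,a}_0(\omega)$.

Let $\Omega\subset\R^2$ be a bounded, simply connected domain containing $0$.
Dilations affect none of the statements below, so we assume
$\overline{D_2}\subset\Omega$. For $a\in\Omega$, let
$0<\lambda_1^a\leq\lambda_2^a\leq\dots$ be the eigenvalues, repeated according
to multiplicity, of the problem
\begin{equation}\label{eq:Ea}\tag{$E_a$}
P_a^2u=\lambda u\ \text{ weakly in }\Omega,\qquad u\in H^{1,a}_0(\Omega).
\end{equation}
Fix $n_0$ such that $\lambda_{n_0}^0$ is simple, set
$\lambda_a=\lambda_{n_0}^a$, and let $\varphi_0$ be an eigenfunction of $(E_0)$
for $\lambda_0$ with $\|\varphi_0\|_{L^2(\Omega)}=1$. By
\cite[Theorem 1.3]{FFT}, there are $k\in\Z$ and $\beta\in\C\setminus\{0\}$ such
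that
\begin{equation}\label{eq:order}
\varphi_0(x)=\beta\psi_k(x)+o(|x|^{\gamma})\quad\text{as }x\to0,
\qquad\text{where}\quad \gamma=|\alpha-k|,\quad
\psi_k(re^{i\theta})=r^{\gamma}\frac{e^{ik\theta}}{\sqrt{2\pi}}.
\end{equation}
The number $\gamma$ is called the vanishing order of $\varphi_0$ at $0$. The
main theorem is the following.

\begin{Theorem}\label{thm:main}
Let $\alpha\in(0,1)\setminus\{\frac12\}$, let $\lambda_0=\lambda_{n_0}^0$ be
simple, and let $|\alpha-k|$ be the vanishing order of $\varphi_0$ at $0$. Then
\[
|\lambda_a-\lambda_0|=O\big(|a|^{1+\lfloor2|\alpha-k|\rfloor}\big)
\quad\text{as }a\to0.
\]
\end{Theorem}

The proof in \cite{AFNN} first shows that
$\lambda_a-\lambda_0=O(|a|^{2\gamma})$ along rays. This takes expansions of the
perturbed eigenfunctions which are uniform in the pole, an Almgren monotonicity
formula, two families of min--max competitors and a blow-up analysis. The
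exponent is then rounded up by means of the analyticity theorem of \cite{Lena}.
Another route to the bound along rays is due to Felli, Noris and Siclari
\cite{FNS}, who, following \cite{FNOS}, treat several colliding poles. They pass
to a system on a cracked domain, express the eigenvalue variation through a
minimization problem with jump conditions, and find the order of the minimum by
a blow-up. Abstract expansions of this kind are developed in \cite{BS,BORS}. To
reach Theorem \ref{thm:main} by this route, one must again add a regularity
theorem for $a\mapsto\lambda_a$.

Here the regularity and the decay come from one construction. A diffeomorphism
which moves only the points of $D_r$ turns $(E_a)$ into a problem with pole at
$0$, whose coefficients are perturbed by $O(|a|/r)$ in $L^\infty$, and only
inside $D_r$. As long as $|a|/r$ is small, this is a regular perturbation,
\emph{uniformly in $r$}. Taking $r=1$ shows that $\lambda_a$ is smooth. Taking
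$r=M|a|$, with $M$ a large constant, bounds $|\lambda_a-\lambda_0|$ by the
energy of $\varphi_0$ in $D_{M|a|}$, which is $O(|a|^{2\gamma})$. Apart from
\eqref{eq:hardy} and the definition \eqref{eq:order} of $\gamma$, the proof uses
only the Fredholm alternative, the min--max principle and the implicit function
theorem.

Several ingredients have precedents. With a fixed radius, the change of
variables is the device behind the regularity results of \cite[Section 5]{BNNT}
and \cite{Lena}, and trading a deformation for a perturbation of the
coefficients is common in spectral stability, see e.g.\ \cite{BBL}. Lemma
\ref{lem:pert} is a standard Lyapunov--Schmidt argument; the linearized
eigenvalue equation is also inverted in \cite{AF1,AFNN}. The final rounding of
the exponent is taken from \cite{AFNN}. What we add is the observation that the
radius may shrink with $|a|$, which replaces the whole singular perturbation
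analysis.

The method also gives the two results of \cite{AFNN} on eigenfunctions. For
$a\neq0$, let $\Gamma_a$ be the segment joining $0$ to $a$, and set
\[
\vartheta_a(x)=\Arg(1-a/x),\qquad x\in\R^2\setminus\Gamma_a.
\]
This is the angle denoted by $\theta_a-\theta_0^a$ in \cite{AFNN}. Off
$\Gamma_a$ we have $P_a(e^{i\alpha\vartheta_a}u)=e^{i\alpha\vartheta_a}P_0u$.
For small $a$, let $\varphi_a$ be the eigenfunction of $(E_a)$ for $\lambda_a$
normalized by
\begin{equation}\label{eq:norm}
\int_\Omega|\varphi_a|^2\,dx=1,\qquad
\int_\Omega e^{-i\alpha\vartheta_a}\varphi_a\overline{\varphi_0}\,dx>0 .
\end{equation}
For $p\in\mathbb S^1$, let $\Psi_p\in H^{1,p}_{\rm loc}(\R^2)$ be the unique
function (see Lemma \ref{lem:profile}) such that
\begin{equation}\label{eq:Psi}
P_p^2\Psi_p=0\ \text{ weakly in }\R^2,\qquad
\int_{\R^2\setminus D_1}\big|P_p(\Psi_p-e^{i\alpha\vartheta_p}\psi_k)\big|^2\,dx
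<+\infty .
\end{equation}

\begin{Theorem}\label{thm:bu}
In the setting of Theorem \ref{thm:main}, fix $p\in\mathbb S^1$. As
$a=|a|p\to0$, the functions $|a|^{-\gamma}\varphi_a(|a|\,\cdot)$ converge to
$\beta\Psi_p$ in $H^{1,p}(D_R)$ for every $R>1$, and in
$C^2_{\rm loc}(\R^2\setminus\{p\})$, hence almost everywhere.
\end{Theorem}

\begin{Theorem}\label{thm:rate}
In the same setting, there is $\mathfrak L_p\in(0,+\infty)$ such that
\[
|a|^{-2\gamma}\big\|P_a\varphi_a-e^{i\alpha\vartheta_a}P_0\varphi_0
\big\|_{L^2(\Omega)}^2\to|\beta|^2\mathfrak L_p\quad\text{as }a=|a|p\to0 .
\]
\end{Theorem}

Section \ref{sec:change} introduces the change of variables, and Section
\ref{sec:estimate} completes the proof of Theorem \ref{thm:main}. Sections
\ref{sec:bu} and \ref{sec:rate}, which are not needed for that theorem, prove
Theorems \ref{thm:bu} and \ref{thm:rate}.

\medskip
\noindent{\bf Notation.}
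\begin{itemize}
\item[-] We identify $\R^2$ with $\C$, and $\Arg$ is the principal argument.
\item[-] $D_r(a)$ is the open disk of radius $r$ about $a$, $D_r=D_r(0)$ and
$\mathbb S^1=\partial D_1$.
\item[-] $\|u\|_\omega^2=\int_\omega(|P_0u|^2+|u|^2)\,dx$.
\item[-] $X=H^{1,0}_0(\Omega)$, with norm $\|\cdot\|_\Omega$. Its antidual is
$X^*$, and the pairing $\langle\cdot,\cdot\rangle$ extends the scalar product of
$L^2(\Omega)$.
\item[-] $\chi\in C_c^\infty(D_1)$ is a fixed function with $0\leq\chi\leq1$,
$\chi=1$ in $D_{1/2}$ and $|\nabla\chi|\leq4$.
\end{itemize}

\section{Reduction to a fixed pole}\label{sec:change}

For $r>0$ and $|a|\leq r/8$, define
\[
\Phi(x)=x+\chi(x/r)\,a,\qquad
\Theta(x)=\Arg\frac{\Phi(x)-a}{x}=\Arg\Big(1-\big(1-\chi(x/r)\big)\frac ax\Big).
\]
The Jacobian matrix $\Phi'=I+\frac ar\otimes(\nabla\chi)(\cdot/r)$ satisfies
$|\Phi'-I|\leq\frac12$. Hence $\Phi$ is a smooth diffeomorphism of $\R^2$. It
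sends $0$ to $a$ and is the identity outside $D_r$. The function $\Theta$
vanishes in $D_{r/2}$ and is smooth in $\R^2$, because $|a/x|\leq\frac14$
outside $D_{r/2}$. We define a linear map $U=U_{a,r}$ and coefficients
$c_{a,r}=(G,J)$ by
\[
(Uu)\circ\Phi=e^{i\alpha\Theta}u,\qquad J=\det\Phi',\qquad
G=J\,(\Phi')^{-1}(\Phi')^{-T}.
\]
Let $c_0=(I,1)$. The formula for $\Phi'$ shows that
\begin{equation}\label{eq:coeff}
\begin{gathered}
c_{a,r}=c_0\ \text{ outside }D_r,\qquad c_{a,r}(x)=c_{a/r,1}(x/r),\qquad
c_{0,1}=c_0,\\
a\mapsto c_{a,1}\ \text{ is a $C^\infty$ map from $D_{1/8}$ into }L^\infty .
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:change}
Let $\omega\supset D_r$ be a bounded open set. Then $U$ is an isomorphism of
$H^{1,0}(\omega)$ onto $H^{1,a}(\omega)$ and of $H^{1,0}_0(\omega)$ onto
$H^{1,a}_0(\omega)$, and
\[
\int_\omega P_aUu\cdot\overline{P_aUv}\,dx
=\int_\omega G\,P_0u\cdot\overline{P_0v}\,dx,\qquad
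\int_\omega Uu\,\overline{Uv}\,dx=\int_\omega J\,u\overline v\,dx .
\]
\end{Lemma}

\begin{proof}
The mapping properties hold because $\Phi(\omega)=\omega$ and
$\frac12|x|\leq|\Phi(x)-a|\leq\frac32|x|$. Differentiating the relation
$\arg(\Phi(x)-a)=\arg x+\Theta(x)$, valid modulo $2\pi$, gives
$(\Phi')^T(A_a\circ\Phi)=A_0+\alpha\nabla\Theta$. Therefore
\[
(\Phi')^T\big((P_aUu)\circ\Phi\big)
=(i\nabla+A_0+\alpha\nabla\Theta)(e^{i\alpha\Theta}u)=e^{i\alpha\Theta}P_0u,
\]
and both identities follow by changing variables.
\end{proof}

In particular, for $r\leq1$, problem $(E_a)$ has the same eigenvalues and
multiplicities as the problem of finding $u\in X\setminus\{0\}$ with
\begin{equation}\label{eq:Ec}
T(c,\lambda)u=0,\qquad\text{where}\quad
\langle T(c,\lambda)u,v\rangle
=\int_\Omega\big(G\,P_0u\cdot\overline{P_0v}-\lambda J\,u\overline v\big)\,dx
\quad(v\in X),
\end{equation}
and $c=(G,J)=c_{a,r}$. The eigenfunctions correspond through $U_{a,r}$.

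\section{Estimate of the eigenvalue variation}\label{sec:estimate}

We now consider \eqref{eq:Ec} for arbitrary coefficients $c=(G,J)$ in the real
Banach space $L^\infty(\Omega,\R^{2\times2}_{\rm sym})\times L^\infty(\Omega,\R)$,
with norm $\|c\|_\infty=\max\{\|G\|_\infty,\|J\|_\infty\}$. Let
$W=\{w\in X:\langle w,\varphi_0\rangle=0\}$.

\begin{Lemma}\label{lem:pert}
There is $\delta\in(0,1)$ such that, for $\|c-c_0\|_\infty<\delta$, the $n_0$-th
eigenvalue $\lambda(c)$ of \eqref{eq:Ec} is simple and has an eigenfunction
$\varphi_0+w(c)$ with $w(c)\in W$. Moreover:
\begin{enumerate}[\rm (i)]
\item the function $c\mapsto\lambda(c)$ is $C^\infty$;
\item if $c=c_0$ outside $D_r$ for some $r\in(0,1]$, then
$\|w(c)\|_\Omega\leq\|\varphi_0\|_{D_r}$ and
$|\lambda(c)-\lambda_0|\leq\|\varphi_0\|_{D_r}^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The operator $T_0=T(c_0,\lambda_0):X\to X^*$ is Hermitian, is a compact
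perturbation of the isomorphism $T(c_0,0)$, and has kernel $\C\varphi_0$. By the
Fredholm alternative it maps $W$ bijectively onto
$\{f\in X^*:\langle f,\varphi_0\rangle=0\}$. Hence
\[
L:\C\times W\to X^*,\qquad L(\mu,w)=T_0w-\mu\varphi_0,
\]
is an isomorphism. It is the differential in $(\lambda,w)$, at
$(c_0,\lambda_0,0)$, of the polynomial map
$(c,\lambda,w)\mapsto T(c,\lambda)(\varphi_0+w)$. The implicit function theorem
thus provides a $C^\infty$ family of eigenpairs $(\lambda(c),\varphi_0+w(c))$ of
\eqref{eq:Ec}, for $c$ near $c_0$, with $\lambda(c_0)=\lambda_0$. By the
min--max principle, the $n$-th eigenvalue of \eqref{eq:Ec} lies between
$\frac{1-\delta}{1+\delta}\lambda_n^0$ and $\frac{1+\delta}{1-\delta}\lambda_n^0$.
Since $\lambda_0$ is simple, for small $\delta$ all eigenvalues of index
$n\neq n_0$ stay away from $\lambda_0$. So $\lambda(c)$ is the $n_0$-th
eigenvalue and is simple. This proves everything except (ii).

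Put $w=w(c)$, $\mu=\lambda(c)-\lambda_0$ and
$B=T(c,\lambda(c))-T(c_0,\lambda(c))$. The eigenvalue equation reads
\begin{equation}\label{eq:LS}
L(\mu,w)=\mu w-B(\varphi_0+w).
\end{equation}
Let $K=1+\|L^{-1}\|$. As $B$ is an integral over $D_r$ with coefficients of size
$O(\delta)$, we can decrease $\delta$, independently of $r$, so that
\begin{equation}\label{eq:B}
|\mu|\leq\frac1{3K},\qquad
|\langle Bu,v\rangle|\leq\frac1{3K}\|u\|_{D_r}\|v\|_{D_r}
\quad\text{for all }u,v\in X.
\end{equation}
Applying $L^{-1}$ to \eqref{eq:LS}, we get
$\|w\|_\Omega\leq\frac13\|w\|_\Omega+\frac13(\|\varphi_0\|_{D_r}+\|w\|_\Omega)$,
that is, $\|w\|_\Omega\leq\|\varphi_0\|_{D_r}$. Finally we test \eqref{eq:LS}
with $\varphi_0$. Since
$\langle T_0w,\varphi_0\rangle=\langle w,\varphi_0\rangle=0$, we find
\[
|\mu|=|\langle B(\varphi_0+w),\varphi_0\rangle|
\leq\tfrac13\big(\|\varphi_0\|_{D_r}+\|w\|_\Omega\big)\|\varphi_0\|_{D_r}
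\leq\|\varphi_0\|_{D_r}^2 .\qedhere
\]
\end{proof}

The local energy of $\varphi_0$ is controlled by the Caccioppoli inequality. If
$u\in H^{1,0}(D_{2r})$ solves $P_0^2u=f\in L^2(D_{2r})$, testing with $\eta^2u$,
where $\eta=\chi(\cdot/(2r))$, gives
$\int|P_0(\eta u)|^2=\int|\nabla\eta|^2|u|^2+\operatorname{Re}\int\eta^2f\overline u$.
Hence
\begin{equation}\label{eq:cacc}
\int_{D_r}|P_0u|^2\,dx\leq\frac4{r^2}\int_{D_{2r}\setminus D_r}|u|^2\,dx
+\int_{D_{2r}}|fu|\,dx .
\end{equation}
With $u=\varphi_0=O(|x|^\gamma)$ and $f=\lambda_0\varphi_0$, this yields
\begin{equation}\label{eq:energy}
\|\varphi_0\|_{D_r}^2=O(r^{2\gamma})\quad\text{as }r\to0^+ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:coeff} there is $M\geq8$ such that $\|c_{a,r}-c_0\|_\infty<\delta$
whenever $M|a|\leq r$. By Lemma \ref{lem:change},
\[
\lambda_a=\lambda(c_{a,r})\qquad\text{for every $r>0$ with }M|a|\leq r\leq1 .
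\]
Choosing $r=1$, we see from \eqref{eq:coeff} and Lemma \ref{lem:pert}(i) that
$a\mapsto\lambda_a$ is $C^\infty$ near $0$. Choosing $r=M|a|$, we see from Lemma
\ref{lem:pert}(ii) and \eqref{eq:energy} that
\begin{equation}\label{eq:2gamma}
|\lambda_a-\lambda_0|\leq\|\varphi_0\|_{D_{M|a|}}^2=O(|a|^{2\gamma}).
\end{equation}
So the Taylor expansion of $\lambda_a-\lambda_0$ at $0$ has no term of degree
less than $2\gamma$. As $2\gamma=2|\alpha-k|$ is not an integer, this excludes
all degrees up to $\lfloor2\gamma\rfloor$. Taylor's formula then gives
$\lambda_a-\lambda_0=O(|a|^{1+\lfloor2\gamma\rfloor})$.
\end{proof}

\section{Blow-up of the eigenfunctions}\label{sec:bu}

From now on $p\in\mathbb S^1$ is fixed, $a=tp$ with $t\to0^+$, and $r=Mt$, with
$M$ as in the last proof. We set
\[
w_a=w(c_{a,r}),\qquad \phi_a=U_{a,r}(\varphi_0+w_a).
\]
Thus $\phi_a$ is an eigenfunction of $(E_a)$ for the simple eigenvalue
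$\lambda_a$, and $\|w_a\|_\Omega=O(t^\gamma)$ by Lemma \ref{lem:pert}(ii) and
\eqref{eq:energy}. Note that $U_{a,r}u=e^{i\alpha\vartheta_a}u$ outside $D_r$.

\begin{Lemma}\label{lem:L2}
We have $\|w_a\|_{L^2(\Omega)}=o(t^\gamma)$, and $\varphi_a=\kappa_a\phi_a$ with
$\kappa_a=1+o(t^\gamma)$.
\end{Lemma}

\begin{proof}
For fixed $v\in X$, \eqref{eq:LS}, \eqref{eq:B}, \eqref{eq:energy} and
\eqref{eq:2gamma} give
\[
\langle T_0w_a,v\rangle=O(t^{2\gamma})+O(t^\gamma)\|v\|_{D_r}=o(t^\gamma).
\]
Every weak limit point of the bounded family $t^{-\gamma}w_a$ therefore lies in
$W\cap\ker T_0=\{0\}$. The first claim follows because $X$ is compactly embedded
in $L^2(\Omega)$.

The function $e^{-i\alpha\vartheta_a}\phi_a-\varphi_0$ equals $w_a$ outside
$D_r$. Its norm in $L^2(D_r)$ is at most a constant times
$\|\varphi_0\|_{L^2(D_r)}+\|w_a\|_{L^2(D_r)}$, and
$\|\varphi_0\|_{L^2(D_r)}=O(t^{\gamma+1})$. So its norm in $L^2(\Omega)$ is
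$o(t^\gamma)$. Consequently both integrals in \eqref{eq:norm}, computed for
$\phi_a$, equal $1+o(t^\gamma)$. This gives the second claim.
\end{proof}

Let $\mathcal D$ be the completion of $C_c^\infty(\R^2\setminus\{0\})$ in the
norm $\|u\|_{\mathcal D}=\|P_0u\|_{L^2(\R^2)}$. By \eqref{eq:hardy}, restriction
maps it continuously into each $H^{1,0}(D_R)$. Write $c_{p,M}=(G_p,J_p)$. The
form $q(u,v)=\int_{\R^2}G_pP_0u\cdot\overline{P_0v}\,dx$ is an equivalent scalar
product on $\mathcal D$, so there is a unique $z\in\mathcal D$ such that
\begin{equation}\label{eq:z}
q(z,v)=-\int_{D_M}(G_p-I)P_0\psi_k\cdot\overline{P_0v}\,dx
\qquad\text{for all }v\in\mathcal D .
\end{equation}

\begin{Lemma}\label{lem:profile}
The function $\Psi_p=U_{p,M}(\psi_k+z)$ is the only solution of \eqref{eq:Psi}
in $H^{1,p}_{\rm loc}(\R^2)$.
\end{Lemma}

\begin{proof}
In polar coordinates one checks that $\psi_k\in H^{1,0}_{\rm loc}(\R^2)$ and
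$P_0^2\psi_k=0$ away from $0$. Together with \eqref{eq:z}, this gives
$\int G_pP_0(\psi_k+z)\cdot\overline{P_0v}\,dx=0$ for all
$v\in C_c^\infty(\R^2\setminus\{0\})$. By Lemma \ref{lem:change} and density,
$P_p^2\Psi_p=0$ weakly. The field
\begin{equation}\label{eq:F}
F=P_p\Psi_p-e^{i\alpha\vartheta_p}P_0\psi_k
\end{equation}
is locally square integrable and equals $e^{i\alpha\vartheta_p}P_0z$ outside
$D_M$. Hence $F\in L^2(\R^2)$, and \eqref{eq:Psi} holds.

If $u$ is the difference of two solutions, then $P_p^2u=0$ and
$P_pu\in L^2(\R^2)$, so $u/|x-p|\in L^2(\R^2)$ by \eqref{eq:hardy}. Inequality
\eqref{eq:cacc}, translated to $p$ and with radius tending to infinity, gives
$P_pu=0$. Then $u=0$ by \eqref{eq:hardy}.
\end{proof}

For a function $u$ on $\Omega$, extended by zero, we write
$u^t(x)=t^{-\gamma}u(tx)$.

\begin{Lemma}\label{lem:conv}
As $t\to0^+$, we have $\varphi_0^t\to\beta\psi_k$ in $H^{1,0}(D_R)$ for every
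$R>0$, and $w_a^t\to\beta z$ in $\mathcal D$.
\end{Lemma}

\begin{proof}
By \eqref{eq:order}, $u=\varphi_0^t-\beta\psi_k$ tends to $0$ uniformly in
$D_{2R}$, where it solves $P_0^2u=t^2\lambda_0\varphi_0^t$. The first claim
follows from \eqref{eq:cacc}.

Let $c_{a,r}=(G,J)$. Subtracting the equation of $\varphi_0$ from that of
$\varphi_0+w_a$ gives, for $v\in X$,
\[
\int_\Omega G\,P_0w_a\cdot\overline{P_0v}\,dx
=-\int_{D_r}(G-I)P_0\varphi_0\cdot\overline{P_0v}\,dx
+\int_\Omega f_a\overline v\,dx,
\]
where $f_a=(\lambda_a-\lambda_0)\varphi_0+\lambda_a(J-1)\varphi_0+\lambda_aJw_a$.
By \eqref{eq:2gamma}, \eqref{eq:order} and Lemma \ref{lem:L2},
$\|f_a\|_{L^2(\Omega)}=o(t^\gamma)$. Let $X_t=H^{1,0}_0(t^{-1}\Omega)$, a closed
subspace of $\mathcal D$. For $v\in X_t$ we have
$\|v(\cdot/t)\|_{L^2(\Omega)}\leq(\lambda_1^0)^{-1/2}\|v\|_{\mathcal D}$. We test
the last equation with $v(\cdot/t)$, rescale using $G(tx)=G_p(x)$, and subtract
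$\beta$ times \eqref{eq:z}. By the first claim we obtain, uniformly in
$v\in X_t$,
\[
q(w_a^t-\beta z,v)
=-\int_{D_M}(G_p-I)P_0(\varphi_0^t-\beta\psi_k)\cdot\overline{P_0v}\,dx
+t^{-\gamma}\int_\Omega f_a\,\overline{v(\cdot/t)}\,dx=o(1)\|v\|_{\mathcal D}.
\]
Let $z_t$ be the $q$-orthogonal projection of $z$ onto $X_t$. The choice
$v=w_a^t-\beta z_t$ gives $\|w_a^t-\beta z_t\|_{\mathcal D}\to0$. Moreover
$z_t\to z$, since each function in $C_c^\infty(\R^2\setminus\{0\})$ belongs to
$X_t$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bu}]
By scaling, $\phi_a^t=U_{p,M}(\varphi_0^t+w_a^t)$. Lemmas \ref{lem:change},
\ref{lem:profile} and \ref{lem:conv} show that $\phi_a^t\to\beta\Psi_p$ in
$H^{1,p}(D_R)$ for every $R\geq M$, hence for every $R>1$. By Lemma
\ref{lem:L2} the same holds for $\varphi_a^t$. Since
$P_p^2\varphi_a^t=t^2\lambda_a\varphi_a^t$ in $t^{-1}\Omega$, interior elliptic
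estimates give convergence in $C^2_{\rm loc}(\R^2\setminus\{p\})$.
\end{proof}

\section{Convergence rate of the eigenfunctions}\label{sec:rate}

The constant of Theorem \ref{thm:rate} is
$\mathfrak L_p=\|F\|_{L^2(\R^2)}^2$, with $F$ as in \eqref{eq:F}.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:L2},
$\|P_a(\varphi_a-\phi_a)\|_{L^2(\Omega)}=|1-\kappa_a^{-1}|\sqrt{\lambda_a}
=o(t^\gamma)$, so we may replace $\varphi_a$ by $\phi_a$. By scaling,
\[
t^{-2\gamma}\big\|P_a\phi_a-e^{i\alpha\vartheta_a}P_0\varphi_0
\big\|_{L^2(\Omega)}^2=\|F_t\|_{L^2(\R^2)}^2,\qquad
F_t=P_p\phi_a^t-e^{i\alpha\vartheta_p}P_0\varphi_0^t .
\]
We have $F_t\to\beta F$ in $L^2(D_M)$, by Lemma \ref{lem:conv} and the previous
proof. Outside $D_M$ we have $F_t=e^{i\alpha\vartheta_p}P_0w_a^t$ and
$F=e^{i\alpha\vartheta_p}P_0z$, so Lemma \ref{lem:conv} gives convergence in
$L^2$ there as well. Hence $\|F_t\|_{L^2(\R^2)}^2\to|\beta|^2\mathfrak L_p$.

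It remains to show that $F\neq0$. Near the point $p/2$, both $P_p\Psi_p$ and
$P_0\psi_k$ are continuous, and the latter does not vanish. On the other hand,
$e^{i\alpha\vartheta_p}$ has the distinct limits $e^{\pm i\pi\alpha}$ on the two
sides of $\Gamma_p$. Thus $F$ has a nonzero jump across $\Gamma_p$, and
$\mathfrak L_p>0$.
\end{proof}

\end{document}
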